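\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\d}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{STEP}

\begin{document}

\title[Annealed deviations in random scenery: a short proof]
{Annealed deviations of random walk in random scenery:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

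\begin{abstract}
Let $Z_n$ be the sum of an i.i.d.\ scenery on $\Z^d$ along the first $n$ positions
of an independent centered random walk. Gantert, K\"onig and Shi determined the
logarithmic asymptotics of $\P(\frac1nZ_n>b_n)$ for sceneries unbounded above, both
for constant $b_n$ and for $b_n\to\infty$. We prove their two theorems by one short
argument, which does not need their assumption that the walk is symmetric. For the
upper bound we freeze the scenery, control the walk by a Dirichlet form, and replace
the scenery by its block averages. The high values of the scenery are handled by
H\"older's inequality and Rellich's theorem. The proof uses no moment expansion,
no Green's function estimate and no periodization.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

\subsection{Model and motivation}

Consider a random walk $S=(S_j)_{j\ge0}$ on $\Z^d$ with $S_0=0$, and an i.i.d.\ field
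$Y=(Y(z))_{z\in\Z^d}$ independent of $S$. Their joint (annealed) law is $\P$. The sum
\[
Z_n=\sum_{j=0}^{n-1}Y(S_j)
\]
is the \emph{random walk in random scenery} of Kesten and Spitzer \cite{KS79}.
If the upper tail of $Y(0)$ is light enough, the event $\{\frac1nZ_n>b_n\}$ is
produced by a joint effort: the walk stays in a region of diameter
$\alpha\ll\sqrt n$, and the scenery there rises to height of order $b_n$.
Asselah and Castell \cite{AC03} found the exact exponential cost of this event for
Brownian motion in a bounded scenery. Gantert, K\"onig and Shi \cite{GKS07} found it
for random walks in unbounded sceneries. Our purpose is to give a simpler proof of
their result.

The hard part of \cite{GKS07} is the upper bound. Integrating out the scenery leaves
a functional of the local times of the walk that is neither bounded nor weakly
continuous. The authors therefore cut off the peaks of the scenery, by means of Green's
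function bounds and a combinatorial estimate of moments of order $n/\alpha^2$. They then
smooth the scenery, wrap the walk around a torus, and apply a large deviation
principle for the local times, which they also prove. Finally they remove the torus
and the smoothing from the variational formula.

The same obstacle arises for $\ell^p$-norms of local times. There it was later overcome
by a bound on the joint density of the local times \cite{BK12}, and by Eisenbaum's
isomorphism combined with Gaussian concentration \cite{La12,CLM14}. These three papers
work in continuous time, again on a torus. They treat pure powers, which is the case
relevant to Theorem~\ref{thm-V} below but not to Theorem~\ref{thm-L}. See \cite{Ko10}
for a survey, and \cite{Pa26} for a recent moment method for Brownian motion.

We integrate in the other order, the walk first and the scenery second. The problem
then becomes an inequality for Sobolev functions, in which an unbounded scenery is
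hardly more difficult than a bounded one. The closest precedent we know for this point
of view is the work of Merkl and W\"uthrich \cite{MW01,MW02} on the ground state energy in
a weak nonnegative Poissonian potential; see also \cite{Yu08}. That method localizes
to boxes and applies an exponential Chebyshev inequality to finitely many test
functions. We replace these two steps by a single exponential moment of the cost of the
block averages. The origins of the other ingredients are given where they are used.

Section~\ref{sec-results} states the theorems, and Section~\ref{sec-idea} puts them in a
common form and explains the proof. Section~\ref{sec-var} treats the variational
formula, and Section~\ref{sec-prep} contains the tools. The upper and lower bounds are
proved in Sections~\ref{sec-upper} and~\ref{sec-lower}. No result of \cite{GKS07} is used.

\subsection{Results}\label{sec-results}

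We assume that $\E[S_1]=0$, that $\E[e^{t|S_1|}]<\infty$ for some $t>0$, and that the
covariance matrix $\Gamma$ of $S_1$ is invertible. We also assume that $S$ is strongly
aperiodic: every translate of the support of $S_1$ generates the group $\Z^d$. For the
scenery we assume that
\[
H(t)=\log\E[e^{tY(0)}]<\infty\qquad\text{for all }t>0 .
\]
Throughout, $p,q\in(1,\infty)$ satisfy $\frac1p+\frac1q=1$. Put
\[
\Fcal=\{\psi\in H^1(\R^d)\colon\|\psi\|_2=1\},\qquad
\Ical(\psi)=\tfrac12\|\Gamma^{\frac12}\nabla\psi\|_2^2 .
\]
The following are Theorems~1.1 and~1.3 of \cite{GKS07}.

\begin{theorem}[Very large deviations]\label{thm-V}
Let $\log\P(Y(0)>r)\sim-Dr^q$ as $r\to\infty$, where $D>0$ and $q>\max\{1,\frac d2\}$.
If $1\ll b_n\ll n^{1/q}$, then
\[
\lim_{n\to\infty}n^{-\frac d{d+2}}b_n^{-\frac{2q}{d+2}}\log\P(\tfrac1nZ_n>b_n)=-K_{D,q},
\]
where $K_{D,q}=\inf_{\psi\in\Fcal}\{\Ical(\psi)+D\|\psi^2\|_p^{-q}\}\in(0,\infty)$.
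\end{theorem}

\begin{theorem}[Large deviations]\label{thm-L}
Let $\E[Y(0)]=0$. Suppose that $\overline p=\limsup_{t\to\infty}\frac{\log H(t)}{\log t}$
satisfies $\overline p<\infty$ if $d\le2$, and $\overline p<\frac d{d-2}$ if $d\ge3$.
Then, for $0<u<\esssup Y(0)$,
\[
\lim_{n\to\infty}n^{-\frac d{d+2}}\log\P(\tfrac1nZ_n>u)=-K_H(u),
\]
where $K_H(u)\in(0,\infty)$ is given by
\begin{equation}\label{Kdef}
K_H(u)=\inf_{\psi\in\Fcal}\{\Ical(\psi)+\Phi_H(\psi^2,u)\},\qquad
\Phi_H(\psi^2,u)=\sup_{\gamma>0}\Big[\gamma u-\int_{\R^d}H(\gamma\psi^2)\Big].
\end{equation}
\end{theorem}

\begin{remark}
In \cite{GKS07} the walk is assumed in addition to be symmetric, and $u>0$ is taken in
the interior of the support of $Y(0)$, which implies $u<\esssup Y(0)$. As in that paper,
Theorem~\ref{thm-V} imposes no condition on the lower tail of the scenery.
\end{remark}

\subsection{Common form of the theorems and idea of the proof}\label{sec-idea}

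We keep the labels (V) and (L) of \cite{GKS07} for the settings of
Theorems~\ref{thm-V} and~\ref{thm-L}. In case (V), Kasahara's theorem
\cite[Th.~4.12.7]{BGT87} gives $H(t)\sim\widetilde Dt^p$ as $t\to\infty$, where
$\widetilde Dt^p=\sup_{r\ge0}(tr-Dr^q)$. In case (L), fix $p>\max\{1,\overline p\}$ whose
conjugate exponent satisfies $q>\frac d2$. Define
\[
\begin{array}{lllll}
\text{case (V):}&\quad\xi=Y/b_n,&\quad\beta=b_n^q,&\quad\Lambda(t)=\widetilde Dt^p,&\quad u=1,\\[2pt]
\text{case (L):}&\quad\xi=Y,&\quad\beta=1,&\quad\Lambda(t)=H(t).&
\end{array}
\]
We take $n$ so large that $\beta\ge1$. In both cases $q>\frac d2$, the function $\Lambda$
is convex and continuously differentiable on $[0,\infty)$, and
\begin{equation}\label{Lambda}
\Lambda(0)=\Lambda'(0)=0,\qquad\Lambda(t)\le C(t+t^p),\qquad
0<u<\overline u:=\lim_{t\to\infty}\Lambda'(t).
\end{equation}
Here $\overline u=\infty$ in case (V) and $\overline u=\esssup Y(0)$ in case (L). The letters
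$c,C$ denote positive constants that do not depend on $n$. Moreover,
\begin{equation}\label{Lambdan}
\Lambda_n(t):=\beta^{-1}\log\E[e^{t\beta\xi(0)}]\longrightarrow\Lambda(t),\qquad t>0 .
\end{equation}

Choose integers $\alpha=\alpha_n\sim(n/\beta)^{1/(d+2)}$ such that every fixed $k\in\N$
divides $\alpha_n$ for all large $n$. (Round $x=(n/\beta)^{1/(d+2)}$ up to a multiple of the
largest factorial not exceeding $\sqrt x$.) The speed is
\begin{equation}\label{speed}
v=\alpha^d\beta\sim n\alpha^{-2}\sim n^{\frac d{d+2}}\beta^{\frac2{d+2}};
\qquad\text{note that }1\ll\alpha\ll\sqrt n\text{ and }\log n\ll v\ll n .
\end{equation}
Let $\Phi$ and $K$ be given by \eqref{Kdef} with $\Lambda$ in place of $H$. In case (V),
Legendre duality gives $\Phi(\psi^2,1)=D\|\psi^2\|_p^{-q}$, so that $K(1)=K_{D,q}$.
Both theorems therefore state that $0<K(u)<\infty$ and
\begin{equation}\label{goal}
\lim_{n\to\infty}\frac1v\log\P\Big(\frac1n\sum_{j<n}\xi(S_j)>u\Big)=-K(u).
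\end{equation}

Here is the idea of the upper bound, with all errors ignored. For a fixed scenery, the
walk realizes the event with probability at most $e^{-vJ}$, where $J$ is the least energy
$\Ical(\psi)$ of a density $\psi^2$ against which the rescaled scenery has mean at least $u$.
A function of bounded energy hardly distinguishes the scenery from its average $f$ over
small blocks. Let $A=\int\Lambda^*(f)$, where $\Lambda^*$ is the Legendre transform of
$\Lambda$. The definition of $K$ gives $J\ge K(u)-A$. The block averages are independent,
and the Chernoff bound shows that $e^{(1-\eps)vA}$ has bounded expectation. So the annealed
probability is at most about $e^{-vK(u)}$.

\section{Variational formulas}\label{sec-var}

By a \emph{unit cube} we mean a set $Q=z+[0,1)^d$ with $z\in\Z^d$. Since $q>\frac d2$,
that is, $p(d-2)<d$, the Rellich--Kondrachov theorem \cite[Sect.~5.7]{Ev10} says that
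\begin{equation}\label{Rellich}
\text{the embedding }H^1(Q)\subset L^{2p}(Q)\text{ is compact.}
\end{equation}
Summing over the unit cubes, we obtain
\begin{equation}\label{Sobolev}
\|\psi^2\|_p\le\sum_Q\|\psi^2\|_{L^p(Q)}\le C\|\psi\|_{H^1(\R^d)}^2 .
\end{equation}

Put $\Lambda^*(x)=\sup_{t\ge0}(tx-\Lambda(t))$. By \eqref{Lambda}, this function is
nondecreasing, zero on $(-\infty,0]$, positive on $(0,\infty)$ and finite on
$(-\infty,\overline u)$, and $\Lambda^*(x)\ge cx^q-C$ for $x\ge0$. Both $\Lambda$ and
$\Lambda^*$ are superadditive on $[0,\infty)$, being convex and zero at the origin.
Integrating $\gamma\psi^2f-\Lambda(\gamma\psi^2)\le\Lambda^*(f)$ gives, for
$\psi\in\Fcal$ and bounded measurable $f$,
\begin{equation}\label{Young}
\langle f,\psi^2\rangle\ge w\quad\Longrightarrow\quad
\Phi(\psi^2,w)\le\int_{\R^d}\Lambda^*(f).
\end{equation}

\begin{lemma}\label{lem-K}
On $(0,\overline u)$, the function $K$ is nondecreasing, positive, finite and continuous.
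\end{lemma}

\begin{proof}
Monotonicity is clear. Fix $w\in(0,\overline u)$. Applying \eqref{Sobolev} to the dilation
$r^{d/2}\psi(r\,\cdot)$ with $r=\Ical(\psi)^{-1/2}$ gives
$\|\psi^2\|_p\le C\Ical(\psi)^{d/(2q)}$ on $\Fcal$. By \eqref{Lambda} we have
$\Lambda(t)\le\frac w2t+Ct^p$. Hence
\[
\Phi(\psi^2,w)\ge c\|\psi^2\|_p^{-q}\ge c\,\Ical(\psi)^{-d/2},
\]
and $K(w)\ge\inf_{x>0}(x+cx^{-d/2})>0$.

For $r>0$, take $\phi\in\Fcal$ supported in a ball of radius $r$, with
$\Ical(\phi)\le Cr^{-2}$. By \eqref{Young} with $f=w\one_{\supp\phi}$, we have
$\Phi(\phi^2,w)\le Cr^d\Lambda^*(w)$. In particular $K(w)<\infty$.

Now let $0<u_1<u_2<w$ and write $u_2=(1-\eta)u_1+\eta w$. Given $\psi\in\Fcal$, put
$\rho=(1-\eta)\psi^2+\eta\phi^2$. Then $\sqrt\rho\in\Fcal$, and the Cauchy--Schwarz
inequality gives $\Ical(\sqrt\rho)\le(1-\eta)\Ical(\psi)+\eta\Ical(\phi)$. Superadditivity of
$\Lambda$ gives $\Phi(\rho,u_2)\le\Phi(\psi^2,u_1)+\Phi(\phi^2,w)$. With
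$r=\eta^{1/(d+2)}$ we conclude that
\[
0\le K(u_2)-K(u_1)\le C(1+\Lambda^*(w))\,\eta^{d/(d+2)} .
\]
This proves continuity on $(0,w)$.
\end{proof}

\section{Proof of Theorems~\ref{thm-V} and~\ref{thm-L}: Preparations}\label{sec-prep}

We prove an upper and a lower bound for the walk alone, then the same for the scenery
alone. The last lemma of the section links the lattice to $\R^d$.

\subsection{Deviations for the walk}

Let $\mu$ be the law of $S_1$, and write $\widehat g(\theta)=\sum_zg(z)e^{i\theta\cdot z}$.
For finitely supported $g\colon\Z^d\to\R$, define
\begin{equation}\label{Edef}
\Ecal(g)=\tfrac12\big(\|g\|_2^2-\|\mu*g\|_2^2\big)
=\int_{[-\pi,\pi]^d}\sigma(\theta)|\widehat g(\theta)|^2\frac{\d\theta}{(2\pi)^d},
\qquad\sigma=\tfrac12(1-|\widehat\mu|^2).
\end{equation}
Strong aperiodicity implies $|\widehat\mu|<1$ on $[-\pi,\pi]^d\setminus\{0\}$
\cite[P7.8]{Sp76}. Together with a Taylor expansion, this gives
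\begin{equation}\label{sigma}
\sigma(\theta)\sim\tfrac12\theta\cdot\Gamma\theta\quad\text{as }\theta\to0,\qquad
\sigma(\theta)\ge c|\theta|^2\quad\text{on }[-\pi,\pi]^d .
\end{equation}

The next lemma is a non-asymptotic bound of Donsker--Varadhan type. For close relatives see
\cite{Wu00} in continuous time and \cite{Ce22} in discrete time. The form $\Ecal$
comes from the multiplicative reversibilization of Fill \cite{Fi91}.

\begin{lemma}\label{lem-walkup}
Let $B\subset\Z^d$ be a finite set containing $0$, let $V\colon B\to\R$, and let $w\in\R$. Put
\[
J=\min\big\{\Ecal(g)\colon\supp g\subset B,\ g\ge0,\ \|g\|_2=1,\
\langle V,g^2\rangle\ge w\big\},
\]
with $\min\emptyset=\infty$. Then
\[
\P\Big(S_0,\dots,S_n\in B,\ \frac1n\sum_{j<n}V(S_j)\ge w\Big)\le|B|^{1/2}e^{-nJ}.
\]
\end{lemma}

\begin{proof}
For $\gamma\ge0$, consider the matrix $\mathsf T(x,y)=e^{\gamma V(x)}\mu(y-x)$ on $\ell^2(B)$.
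By Chebyshev's inequality, the probability is at most
\[
e^{-n\gamma w}(\mathsf T^n\one)(0)\le|B|^{1/2}e^{-n\gamma w}\|\mathsf T^*\|^n .
\]
The norm of $\mathsf T^*$ is attained at a nonnegative vector, which we may write as
$e^{-\gamma V}g$ with $\|g\|_2=1$. The image of this vector is the restriction of $\mu*g$ to $B$.
Now $\|\mu*g\|_2=(1-2\Ecal(g))^{1/2}\le e^{-\Ecal(g)}$, while
$\|e^{-\gamma V}g\|_2\ge e^{-\gamma\langle V,g^2\rangle}$ by Jensen's inequality. So the
probability is at most
\[
|B|^{1/2}\exp\Big\{n\inf_{\gamma\ge0}\max_\nu
\big[\gamma(\langle V,\nu\rangle-w)-\Ecal(\sqrt\nu)\big]\Big\},
\]
where $\nu$ ranges over the compact convex set of probability vectors on $B$. The bracket is
affine in $\gamma$. It is continuous and concave in $\nu$, because $\|\mu*\sqrt\nu\|_2^2$ is a
nonnegative combination of the concave functions $\sqrt{\nu(x)\nu(y)}$. By the minimax
theorem \cite{Si58} we may exchange $\inf$ and $\max$, and the resulting value is $-J$.
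\end{proof}

For the lower bound we cut time into pieces of diffusive length, as is done in
\cite{CL04} and in the appendix of \cite{GKS07}.

\begin{lemma}\label{lem-walklow}
Let $U\subset\R^d$ be an open ball centered at $0$ with radius larger than $1$. Let $f$ be
continuous on $\overline U$, let $\phi\in\Fcal\cap C_c^\infty(U)$, and let
$w<\langle f,\phi^2\rangle$. Then
\[
\liminf_{n\to\infty}\frac1v\log\P\Big(S_0,\dots,S_{n-1}\in\alpha U,\
\frac1n\sum_{j<n}f(S_j/\alpha)>w\Big)\ge-\Ical(\phi).
\]
\end{lemma}

\begin{proof}
Under $P_x$, let $W$ be Brownian motion with covariance $\Gamma$ started at $x$. Put
\[
\mathcal C_T=\{W_{[0,T]}\subset U,\ |W_T|<1\},\qquad F_T=\frac1T\int_0^Tf(W_s)\,\d s .
\]
We use the following classical facts (see \cite[Chs.~1, 3]{Sz98} and \cite[Ch.~VII]{Ka76}).
The top Dirichlet eigenvalue $\lambda(\gamma)$ of $\frac12\nabla\cdot\Gamma\nabla+\gamma f$ in
$U$ is the supremum of $\gamma\langle f,\psi^2\rangle-\Ical(\psi)$ over normalized
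$\psi\in H_0^1(U)$. It is isolated and simple, hence differentiable in $\gamma\in\R$, and its
eigenfunction is continuous and positive in $U$. The associated Feynman--Kac semigroup maps
$L^2(U)$ boundedly into $L^\infty(U)$. The eigenfunction expansion therefore gives
\[
\lim_{T\to\infty}\frac1T\log E_x\big[e^{\gamma TF_T};\mathcal C_T\big]=\lambda(\gamma),
\qquad\text{uniformly in }|x|\le1 .
\]
This limit is finite and differentiable on $\R$. By the G\"artner--Ellis theorem
\cite[Th.~2.3.6]{DZ98}, applied along any sequence of starting points, the law of $F_T$ on
$\mathcal C_T$ satisfies the large deviation lower bound with rate function
$y\mapsto\sup_\gamma(\gamma y-\lambda(\gamma))$. At $y=\langle f,\phi^2\rangle$ this rate is at
most $\Ical(\phi)$. Hence, given $\eps>0$ and $w'\in(w,\langle f,\phi^2\rangle)$, there is
$T\in\N$ such that
\[
\inf_{|x|\le1}P_x(\mathcal C_T,\ F_T>w')>e^{-T(\Ical(\phi)+\eps)} .
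\]

Each continuous path in this event has a uniform neighborhood inside the event. By
Donsker's theorem and compactness of the unit ball, the same lower bound holds, for large $n$,
for the path $(S_{\lfloor\alpha^2s\rfloor}/\alpha)_{s\le T}$ started from any lattice point
$z$ with $|z|\le\alpha$. Use the Markov property to concatenate
$\lceil n/(T\alpha^2)\rceil\sim v/T$ such pieces. With probability at least
$e^{-v(\Ical(\phi)+\eps+o(1))}$, the walk stays in $\alpha U$ during all of them, and the time
average of $f(S_j/\alpha)$ exceeds $w'$. Discarding the fewer than $T\alpha^2=o(n)$ surplus
steps changes this average by $o(1)$.
\end{proof}

\subsection{Deviations for the scenery}

It is well known that a Cram\'er transform, evaluated at its own random variable, has
exponential moments of every order less than one; compare \cite[Lemma~5.1.14]{DZ98}. We need a
shifted version, in which the moment is very close to $1$.

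\begin{lemma}\label{lem-scenup}
Let $m>0$, and let $X$ be a random variable with $\log\E[e^{tmX}]\le m\Lambda(t)$ for all
$t\ge0$. Then, for $a\ge0$ and $\eta\in(0,1)$,
\[
\E\big[e^{(1-\eta)m\Lambda^*(X-a)}\big]\le1+\eta^{-1}e^{-m\Lambda^*(a)} .
\]
\end{lemma}

\begin{proof}
For $s\ge0$, the set $\{x\colon m\Lambda^*(x-a)>s\}$ is empty or a half-line contained in
$(a,\infty)$. For each of its points $x$, the Chernoff bound and superadditivity give
$\P(X\ge x)\le e^{-m\Lambda^*(x)}\le e^{-s-m\Lambda^*(a)}$. Hence
$\P(m\Lambda^*(X-a)>s)\le e^{-s-m\Lambda^*(a)}$. Integrate this against
$(1-\eta)e^{(1-\eta)s}\,\d s$.
\end{proof}

The lower bound is Cram\'er's change of measure. Put $h(t)=t\Lambda'(t)-\Lambda(t)$.

\begin{lemma}\label{lem-scenlow}
Let $U$ be an open ball, let $\tau\colon\overline U\to(0,\infty)$ be continuous, and let $w>u$.
Uniformly over the probability vectors $\nu$ on $B=\alpha U\cap\Z^d$ that satisfy
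$\sum_z\nu(z)\Lambda'(\tau(z/\alpha))\ge w$,
\[
\P(\langle\nu,\xi\rangle>u)\ge\exp\Big\{-v\Big(\int_Uh(\tau)+o(1)\Big)\Big\}.
\]
\end{lemma}

\begin{proof}
Write $\tau_z=\tau(z/\alpha)$, and define a probability measure $\widetilde\P$ by
\[
\frac{\d\widetilde\P}{\d\P}=e^{vR},\qquad
R=\alpha^{-d}\sum_{z\in B}\big[\tau_z\xi(z)-\Lambda_n(\tau_z)\big].
\]
By \eqref{Lambdan} and convexity, $\Lambda_n\to\Lambda$ and $\Lambda_n'\to\Lambda'$ locally
uniformly on $(0,\infty)$. Under $\widetilde\P$ the variables $\xi(z)$, $z\in B$, are
independent, with means $\Lambda_n'(\tau_z)=\Lambda'(\tau_z)+o(1)$. Their variances are
uniformly bounded. Indeed, for $s=\pm\frac12\min\tau$, Jensen's inequality gives
\[
\widetilde\E[e^{s\xi(z)}]\le\widetilde\E[e^{s\beta\xi(z)}]^{1/\beta}
=e^{\Lambda_n(\tau_z+s)-\Lambda_n(\tau_z)}\le C .
\]
Consequently $R\to\int_Uh(\tau)$ in $\widetilde\P$-probability. Moreover,
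$\langle\nu,\xi\rangle$ has mean at least $w-o(1)$ and bounded variance. The one-sided
Chebyshev inequality then gives $\widetilde\P(\langle\nu,\xi\rangle>u)\ge c$, uniformly in
$\nu$. For every $\eps>0$ and all large $n$, it follows that
\[
\P(\langle\nu,\xi\rangle>u)=\widetilde\E\big[e^{-vR};\langle\nu,\xi\rangle>u\big]
\ge\frac c2\exp\Big\{-v\Big(\int_Uh(\tau)+\eps\Big)\Big\}.\qedhere
\]
\end{proof}

\subsection{Averaging the scenery}

For $V\colon\Z^d\to\R$, write $\overline V(x)=V(\lfloor\alpha x\rfloor)$, $x\in\R^d$. A
\emph{block} is a cube of the form $k^{-1}(z+[0,1)^d)$ with $z\in\Z^d$. The operator $\pi_k$
replaces a function by its average on each block. The next deterministic lemma takes the place
of both the cutting and the smoothing arguments of \cite{GKS07}. We pass from $\Z^d$ to $\R^d$
by the Fourier transform, as is also done in \cite{CLM14}.

\begin{lemma}\label{lem-average}
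Given $N,s,\eps>0$, there is $k\in\N$ such that the following holds for all large $n$. Suppose
that $\|\overline V\|_{L^q(Q)}\le N$ for every unit cube $Q$. Let $g\colon\Z^d\to\R$ be finitely
supported, with $\|g\|_2=1$ and $\alpha^2\Ecal(g)\le s$. Then there is $\psi\in\Fcal$ with
\[
\Ical(\psi)\le\alpha^2\Ecal(g)+\eps\qquad\text{and}\qquad
\langle\pi_k\overline V,\psi^2\rangle\ge\langle V,g^2\rangle-\eps .
\]
\end{lemma}

\begin{proof}
All error terms below are uniform in $V$ and $g$.

\emph{Construction of $\psi$.} The function $G=\alpha^{d/2}\,\overline g$ satisfies
$\|G\|_2=1$ and $\langle\overline V,G^2\rangle=\langle V,g^2\rangle$. Its Fourier transform at
the frequency $\alpha\theta$ is $\alpha^{-d/2}\widehat g(\theta)\chi(\theta)$, where
$\chi(\theta)=\int_{[0,1]^d}e^{i\theta\cdot y}\,\d y$. Note that
$0\le1-|\chi(\theta)|^2\le C|\theta|^2$.

Fix $\kappa\in(0,1-\frac d{2q})$ and put $\delta=\alpha^{-\kappa}$. Let $\psi_0$ be the
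orthogonal projection of $G$ onto the frequencies of modulus at most $\alpha\delta$; it is a
real function. By Plancherel's identity, \eqref{Edef} and \eqref{sigma},
\begin{align*}
\Ical(\psi_0)&\le\alpha^2\int_{|\theta|\le\delta}\tfrac12(\theta\cdot\Gamma\theta)\,
|\widehat g|^2\frac{\d\theta}{(2\pi)^d}\le(1+o(1))\,\alpha^2\Ecal(g),\\
\|G-\psi_0\|_2^2=1-\|\psi_0\|_2^2
&=\int_{[-\pi,\pi]^d}\big(1-|\chi|^2\one_{\{|\theta|\le\delta\}}\big)|\widehat g|^2
\frac{\d\theta}{(2\pi)^d}\le C\delta^{-2}\Ecal(g)\le Cs\,\alpha^{2\kappa-2}.
\end{align*}
So $\psi=\psi_0/\|\psi_0\|_2$ satisfies the first assertion for large $n$, and
\begin{equation}\label{psibounds}
\|\psi\|_{H^1}^2\le C(1+s),\qquad\|G-\psi\|_2^2=o(\alpha^{-d/q}).
\end{equation}

\emph{Replacing $G$ by $\psi$.} Since $\overline V$ is constant on cells of volume
$\alpha^{-d}$, we have $\|\overline V\|_\infty\le N\alpha^{d/q}$. Thus
$\langle|\overline V|,(G-\psi)^2\rangle=o(1)$ by \eqref{psibounds}. H\"older's inequality on each
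unit cube and \eqref{Sobolev} give $\langle|\overline V|,\psi^2\rangle=O(1)$. Writing
$G^2-\psi^2=(G-\psi)^2+2\psi(G-\psi)$ and using the Cauchy--Schwarz inequality, we obtain
\[
\langle\overline V,\psi^2\rangle=\langle V,g^2\rangle+o(1).
\]

\emph{Replacing $\overline V$ by $\pi_k\overline V$.} By \eqref{Rellich}, the set
$\{\phi^2\colon\|\phi\|_{H^1(Q)}\le1\}$ is relatively compact in $L^p(Q)$. The contractions
$\pi_k$ converge strongly to the identity on $L^p(Q)$, hence uniformly on this set. That is,
there are numbers $\omega_k\to0$ with
$\|\phi^2-\pi_k\phi^2\|_{L^p(Q)}\le\omega_k\|\phi\|_{H^1(Q)}^2$ for all $\phi$ and all unit
cubes $Q$. Therefore
\[
|\langle\overline V-\pi_k\overline V,\psi^2\rangle|
=|\langle\overline V,\psi^2-\pi_k\psi^2\rangle|
\le N\sum_Q\|\psi^2-\pi_k\psi^2\|_{L^p(Q)}\le CN(1+s)\,\omega_k .
\]
Choose $k$ so that the right-hand side is at most $\eps/2$.
\end{proof}

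\section{Proof of the upper bounds in Theorems~\ref{thm-V} and~\ref{thm-L}}\label{sec-upper}

Fix $\eps\in(0,1)$ so small that $w=(u-\eps)/(1+\eps)$ exceeds $2\eps$. In this section,
constants may depend on $\eps$, and $n$ is large.

\begin{step}[Removing the lower tail]
We define an i.i.d.\ field $\zeta$ such that
\begin{equation}\label{zeta}
\zeta\ge-C,\qquad\log\E[e^{t\beta\zeta(0)}]\le\beta\Lambda(t)\quad\text{for all }t\ge0 .
\end{equation}

In case (V), take $\zeta=(\xi_+-\eps)/(1+\eps)$. The function $\log\E[e^{tY(0)_+}]$ is convex,
zero at $0$, and asymptotic to $\widetilde Dt^p$. It is therefore at most
$Ct+\Lambda((1+\eps)t)$ on $[0,\infty)$. This gives
\[
\log\E[e^{t\beta\zeta(0)}]\le\beta\Lambda(t)+\frac{\beta t}{1+\eps}\Big(\frac C{b_n}-\eps\Big),
\]
and \eqref{zeta} follows since $b_n\to\infty$.

In case (L), choose $M>0$ with $\E[(Y(0)+M)_-]\le\eps$, and take $\zeta=(Y\vee(-M))-\eps$.
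We have $e^{t(y\vee(-M))}\le e^{ty}+t(y+M)_-$ and $H\ge0$. Hence
$\E[e^{t(Y(0)\vee(-M))}]\le e^{H(t)}+\eps t\le e^{H(t)+\eps t}$, which is \eqref{zeta}.

In both cases, the event in \eqref{goal} implies $\frac1n\sum_{j<n}\zeta(S_j)\ge w$.
\end{step}

\begin{step}[Two negligible events]
Let $B=[-\alpha n^2,\alpha n^2)^d\cap\Z^d$ and $V=\zeta\one_B$. The walk can leave $B$ by time
$n$ only by making a step of length at least $n$. This has probability at most $Cne^{-cn}$,
which is less than $e^{-vK(u)}$ by \eqref{speed}.

Since $\zeta$ is bounded below, $c|\zeta|^q\le\frac12\Lambda^*(\zeta)+C$. Lemma~\ref{lem-scenup}
with $m=\beta$, $a=0$ and $\eta=\frac12$ thus gives $\E[e^{c\beta|\zeta(0)|^q}]\le e^{C\beta}$.
A unit cube $Q$ corresponds to $\alpha^d$ sites, and $v=\alpha^d\beta$. So Chebyshev's inequality
yields
\[
\P\big(\|\overline V\|_{L^q(Q)}>N\big)\le e^{-(cN^q-C)v}.
\]
Fix $N$ with $cN^q-C>K(u)$. Only $(2n^2)^d=e^{o(v)}$ unit cubes meet the support of
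$\overline V$. Hence the event
\[
\mathcal G=\{\|\overline V\|_{L^q(Q)}\le N\text{ for every unit cube }Q\}
\]
satisfies $\P(\mathcal G^{\rm c})\le e^{-vK(u)}$.
\end{step}

\begin{step}[Integrating out the walk]
Let $k$ be given by Lemma~\ref{lem-average} for $N$, $s=K(u)$ and $\eps$. Let $J$ be as in
Lemma~\ref{lem-walkup} for $B$, $V$ and $w$. Put
\[
A=\int_{\R^d}\Lambda^*(\pi_k\overline V-\eps),\qquad K_\eps=K(w-2\eps)-\eps .
\]
We claim that
\begin{equation}\label{key}
\alpha^2J\ge K_\eps-A\qquad\text{on }\mathcal G .
\end{equation}
This is clear if $\alpha^2J>K(u)$, because $K_\eps\le K(u)$. Otherwise, apply
Lemma~\ref{lem-average} to a minimizer $g$ in the definition of $J$. We obtain $\psi\in\Fcal$
with $\Ical(\psi)\le\alpha^2J+\eps$ and
$\langle\pi_k\overline V-\eps,\psi^2\rangle\ge w-2\eps$. By \eqref{Young},
\[
K(w-2\eps)\le\Ical(\psi)+\Phi(\psi^2,w-2\eps)\le\alpha^2J+\eps+A,
\]
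which proves \eqref{key}.

Now apply Lemma~\ref{lem-walkup} conditionally on the scenery. Since $J\ge0$ and
$n\ge(1-\eps)v\alpha^2$, Steps 1 and 2 and \eqref{key} give
\begin{equation}\label{upper}
\P\Big(\frac1n\sum_{j<n}\xi(S_j)>u\Big)
\le2e^{-vK(u)}+|B|^{1/2}e^{-(1-\eps)vK_\eps}\,\E\big[e^{(1-\eps)vA}\big].
\end{equation}
\end{step}

\begin{step}[Integrating out the scenery]
Recall that $k$ divides $\alpha$. On the $(2kn^2)^d$ blocks inside $[-n^2,n^2)^d$, the values
$X_i$ of $\pi_k\overline V$ are independent, and each is the average of $(\alpha/k)^d$ variables
$\zeta(z)$. The other blocks do not contribute to $A$. With $m=vk^{-d}=\beta(\alpha/k)^d$, we
therefore have
\[
vA=\sum_im\Lambda^*(X_i-\eps),\qquad\log\E[e^{tmX_i}]\le m\Lambda(t)\quad\text{for }t\ge0,
\]
the latter by \eqref{zeta}. Lemma~\ref{lem-scenup} with $a=\eta=\eps$ gives
\[
\E\big[e^{(1-\eps)vA}\big]\le\big(1+\eps^{-1}e^{-m\Lambda^*(\eps)}\big)^{(2kn^2)^d}
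\longrightarrow1,
\]
because $\Lambda^*(\eps)>0$ and $m\gg\log n$. Since $|B|=e^{o(v)}$, it follows from
\eqref{upper} that
\[
\limsup_{n\to\infty}\frac1v\log\P\Big(\frac1n\sum_{j<n}\xi(S_j)>u\Big)
\le-\min\{K(u),(1-\eps)K_\eps\}.
\]
As $\eps\downarrow0$, Lemma~\ref{lem-K} gives $K_\eps\to K(u)$. This proves the upper bound in
\eqref{goal}.\qed
\end{step}

\section{Proof of the lower bounds in Theorems~\ref{thm-V} and~\ref{thm-L}}\label{sec-lower}

Fix $u<w<w'<\overline u$, $\eps>0$ and $\psi\in\Fcal$. By convexity and \eqref{Lambda},
\begin{equation}\label{growth}
0\le h(t)\le t\Lambda'(t)\le\Lambda(2t)\le C(t+t^p).
\end{equation}
Hence $\gamma\mapsto\langle\Lambda'(\gamma\psi^2),\psi^2\rangle$ is finite and continuous. It
increases from $0$ to $\overline u$, so we may fix $\gamma>0$ at which it equals $w'$. For this
$\gamma$,
\[
\int_{\R^d}h(\gamma\psi^2)=\gamma w'-\int_{\R^d}\Lambda(\gamma\psi^2)\le\Phi(\psi^2,w').
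\]
By \eqref{growth}, \eqref{Sobolev} and dominated convergence, both
$\langle\Lambda'(\gamma\psi^2),\psi^2\rangle$ and $\int h(\gamma\psi^2)$ depend continuously on
$\psi\in H^1(\R^d)$. Approximate $\psi$ in $H^1(\R^d)$ by $\phi\in\Fcal\cap C_c^\infty(\R^d)$.
Then choose an open ball $U\supset\supp\phi$ centered at $0$ with radius larger than $1$, and put
$\tau=\gamma\phi^2+\eta$ on $\overline U$. If $\phi$ is close enough to $\psi$, and then $\eta>0$
is small enough, we have
\begin{equation}\label{profile}
\langle\Lambda'(\tau),\phi^2\rangle>w,\qquad
\Ical(\phi)+\int_Uh(\tau)\le\Ical(\psi)+\Phi(\psi^2,w')+\eps .
\end{equation}

Apply Lemma~\ref{lem-walklow} with $f=\Lambda'(\tau)$. With probability at least
$e^{-v(\Ical(\phi)+o(1))}$, the empirical measure $\nu=\frac1n\sum_{j<n}\delta_{S_j}$ satisfies
the hypothesis of Lemma~\ref{lem-scenlow}. Apply that lemma conditionally on the walk, and note
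that $\langle\nu,\xi\rangle=\frac1n\sum_{j<n}\xi(S_j)$. With \eqref{profile} we obtain
\[
\liminf_{n\to\infty}\frac1v\log\P\Big(\frac1n\sum_{j<n}\xi(S_j)>u\Big)
\ge-\Ical(\psi)-\Phi(\psi^2,w')-\eps .
\]
Letting $\eps\downarrow0$ and optimizing over $\psi$ gives the lower bound $-K(w')$. By
Lemma~\ref{lem-K}, this tends to $-K(u)$ as $w'\downarrow u$. Thus \eqref{goal} holds. Since
$0<K(u)<\infty$ by the same lemma, Theorems~\ref{thm-V} and~\ref{thm-L} are proved.\qed

\end{document}
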